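# Quantum Machine Learning for Software Supply Chain Attacks: The Optimal Speedup for Training Support Vector Machines

Claude

*Autonomous unpublished manuscript*

*Abstract*— **Simulator studies of Quantum Machine Learning (QML) for Software Supply Chain (SSC) attacks have found quantum classifiers slower and less accurate than classical ones. They leave open what a quantum computer could achieve, and with how many qubits. This paper answers both questions for the linear Support Vector Machine (SVM), given quantum access to the entries of the data. For $n$ samples with $d$ features, we train a classifier whose margin is within $\varepsilon$ of the optimum in time $\tilde O((\sqrt n+\sqrt d)/\varepsilon^2)$. The best previous bound with this dependence on $n$ and $d$ was $\tilde O(\sqrt n/\varepsilon^4+\sqrt d/\varepsilon^7)$. Our algorithm uses polylogarithmically many working qubits and $\tilde O(\varepsilon^{-2})$ words of quantum-readable working memory. We also prove a matching lower bound for $n,d\ge\varepsilon^{-2}$. In that regime, the optimal quantum speedup is a factor of $\sqrt{n+d}$, up to logarithms. All results are mathematical, and no experiments are reported.**

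## I. Introduction

In a Software Supply Chain (SSC) attack, malicious or vulnerable code reaches users through an update or a dependency that they trust. Defenders screen executables and source code with learned classifiers. Training these classifiers is expensive, because repositories contain many programs and each program has many features.

Masum et al. [1] tested whether Quantum Machine Learning (QML) reduces this cost. On the ClaMP malware dataset, their quantum Support Vector Machine (SVM) reached 73.5% accuracy in 10,000 seconds, while a classical SVM reached 93.5% in one second. The ReVeal vulnerability dataset gave the same ordering. They had to compress both datasets to 16 features, and they asked how many qubits an advantage would require. Their timings measure a classical simulator, so they do not determine the speed of a quantum computer.

In this study, we determine that speed for training a linear SVM. Table 1 compares our results with earlier bounds, for $n$ samples, $d$ features and margin error $\varepsilon$. Earlier quantum algorithms obtain square roots in both $n$ and $d$ only at the price of a much worse dependence on $\varepsilon$. We remove this price, and we show that nothing more can be gained when $n,d\ge\varepsilon^{-2}$.

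Table 1: Cost of Maximum-Margin Training, up to Logarithmic Factors

| Method | Upper bound | Lower bound |
| --- | --- | --- |
| Classical [2] | $(n+d)/\varepsilon^2$ | matching, for large $n,d$ |
| Quantum perceptron [3] | $\sqrt n\,d/\varepsilon^2$ | $\sqrt n$ |
| Li, Chakrabarti and Wu [4] | $\sqrt n/\varepsilon^4+\sqrt d/\varepsilon^8$ | $\sqrt n+\sqrt d$ |
| Li, Wang, Chakrabarti and Wu [5] | $\sqrt n/\varepsilon^4+\sqrt d/\varepsilon^7$ | $\sqrt n+\sqrt d$ |
| **This paper** | $(\sqrt n+\sqrt d)/\varepsilon^2$ | $(\sqrt n+\sqrt d)\min\{n,d,\varepsilon^{-2}\}$ |

Section II defines the problem and the quantum model, and Section III reviews related work. Section IV builds the algorithm. Section V proves the upper and lower bounds and discusses their scope. Section VI concludes.

## II. Quantum Machine Learning

Multiply each feature vector by its label $\pm1$, and let the results be the rows $A_1,\dots,A_n$ of a matrix $A\in\mathbb R^{n\times d}$. Scale the data so that every row has Euclidean norm at most 1. The optimal margin is

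$$\sigma=\max_{\|w\|\le1}\min_i A_i\cdot w .$$

For $0<\varepsilon<1$, an *$\varepsilon$-solution* is a classical list of support vector coefficients $\alpha_i$ such that $w=\sum_i\alpha_iA_i$ satisfies $\|w\|\le1$ and $\min_iA_i\cdot w\ge\sigma-\varepsilon$. The algorithms of [2, 4] return classifiers of this form.

Let $v=\sum_ip_i^*A_i$ be the point of the convex hull of the rows that is nearest to the origin. The minimax theorem and the optimality of $v$ give

$$\|v\|=\sigma,\qquad A_i\cdot v\ge\sigma^2\quad\text{for all } i. \tag{1}$$

As in [4, 5], the data are accessed through the oracle $|i,j,z\rangle\mapsto|i,j,z\oplus A_{ij}\rangle$. The *cost* of an algorithm counts queries, gates, classical operations, and reads of a classically written quantum random access memory (QRAM). Arithmetic and rotations have unit cost. The notation $\tilde O$ hides powers of $\log(nd/\varepsilon)$.

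We use four standard tools.

- **Amplitude amplification and estimation [6].** Suppose a unitary procedure accepts with probability $p$. Then $\tilde O(1/\sqrt p)$ calls produce its output conditioned on acceptance, and $\tilde O(1/\xi)$ calls estimate $\sqrt p$ within $\pm\xi$.
- **Maximum finding [7].** The largest of $M$ numbers can be found with $\tilde O(\sqrt M)$ queries.
- **Mean estimation [8].** The mean of a procedure's output, with standard deviation at most a known $s$, can be estimated within $\pm\eta$ with $\tilde O(1+s/\eta)$ calls.
- **Freedman's inequality [9].** Suppose a martingale has increments bounded by $b$ and total conditional variance at most $s^2$. Its deviation is $O(s\sqrt\lambda+b\lambda)$, except with probability $2e^{-\lambda}$.

We amplify each quantum subroutine to failure probability $\delta=(nd/\varepsilon)^{-c}$. Written as a unitary, it is then within $O(\sqrt\delta)$ in operator norm of one that never gives an invalid answer: rotate each output state onto its valid part. There are polynomially many calls. For a large constant $c$, we may therefore analyze error-free subroutines, including those used inside amplitude amplification.

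Expected costs are counted up to the first failure of a stated high-probability event. Aborting at 100 times the expected cost gives a worst-case bound and loses at most $1/100$ in success probability.

## III. Related Work

Follow-up work on SSC data has remained empirical, for example [10]. Superpolynomial quantum advantages are known for other classification tasks: in time, for a distribution built from discrete logarithms [11], and in memory, for least-squares classification of streamed data [12].

The closest results are those in Table 1. Clarkson, Hazan and Woodruff [2] train the classifier through a game of $\tilde O(\varepsilon^{-2})$ rounds. One player picks a row, and the other updates the classifier and samples a feature. We keep their game, their sampling by squared coordinates, and their clipping of losses. The quantum versions [4, 5] prepare the sampling states afresh in every round, which causes their large powers of $1/\varepsilon$.

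For zero-sum games, where both players choose probability vectors, the cost $\tilde O(\sqrt{n+d}/\varepsilon^{2.5}+\varepsilon^{-3})$ is known [13], as are related samplers and trade-offs [14, 15]. These results do not cover a classifier in the Euclidean ball. Quantum methods for minimizing a maximal loss [16] and for tall linear programs [17] work with whole rows. They can be preferable when $d$ is small.

Several of our ingredients have precedents. Lemma 2 adapts Hamoudi's sampler [18] to approximate weights, as [13, 14] do for Gibbs distributions. Obtaining unbiased estimates by randomly stopped refinement is a known device [19]. Small random pools of experts on several time scales come from memory-bounded online learning [20, 21]. We also use the Hedge rule [22], reweighting in the style of Clarkson [23], and step sizes in the style of Pegasos [24]. Our contribution is to implement both players at square-root amortized cost, despite unbounded loss estimates, and to prove the matching lower bound.

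## IV. Methodology

The algorithm plays $T=\tilde O(\varepsilon^{-2})$ rounds. Throughout, $\lambda=10\ln(ndT)$. Subsections A and B provide two subroutines. Subsection C samples features at amortized cost $\tilde O(\sqrt d)$ per round, and Subsection D selects rows at amortized cost $\tilde O(\sqrt n)$ per round. Subsection E combines them.

### A. Estimating and Rounding Sums

**Lemma 1.** *Let $z_1,\dots,z_M$ be real numbers, each computable at cost $\tilde O(1)$, with sum $\Sigma$ and Euclidean norm $\rho$.*

*(a) The norm $\rho$ can be estimated to any fixed relative error at cost $\tilde O(\sqrt M)$.*

*(b) The sum $\Sigma$ can be estimated within $\pm\eta$ at cost $\tilde O(\sqrt M(1+\rho/\eta))$.*

*(c) Let $\mathrm{rd}_\eta(\Sigma)=\eta\lfloor\Sigma/\eta+U\rfloor$, with $U$ uniform on $[0,1)$. This random variable has mean $\Sigma$ and is one of the two multiples of $\eta$ adjacent to $\Sigma$. It can be generated exactly at expected cost $\tilde O(\sqrt M(1+\rho/\eta))$.*

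*Proof.* For (a), find $z^*=\max_s|z_s|$. If it is nonzero, estimate the amplitude $\rho/(z^*\sqrt M)$, which is at least $1/\sqrt M$.

For (b), use (a) and apply mean estimation to $Mz_s$ with $s$ uniform. This variable has mean $\Sigma$ and second moment $M\rho^2$.

For (c), draw $U$. For $r=1,\dots,\lceil\log_2M\rceil$, estimate $\Sigma/\eta$ within $\pm2^{-r}$, and stop as soon as the floor is determined. If it is never determined, read the whole list. Passing stage $r$ requires $\Sigma/\eta+U$ to lie within $2^{1-r}$ of an integer, which has probability $O(2^{-r})$. Each stage therefore contributes $\tilde O(\sqrt M(1+\rho/\eta))$ to the expected cost. ∎

### B. Sampling from Approximate Weights

**Lemma 2.** *Let $y_1,\dots,y_N>0$ lie in a known range whose endpoints have log-ratio $\tilde O(1)$. Suppose a quantum procedure of cost $\tau$ outputs, on input $j$, a random value $Y_j\in[y_j,2y_j]$. Put $Z=\sum_j\mathbb EY_j$, and let $m\ge1$. After preprocessing of cost $\tilde O(\tau\sqrt{Nm})$, which stores $\tilde O(m)$ words:*

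*(a) independent pairs $(j,Y)$ with probabilities $Y\Pr[Y_j=Y]/Z$ can be drawn at cost $\tilde O(\tau\sqrt{1+N/m})$ each;*

*(b) $Z$ can be estimated to relative error $\xi$ at cost $\tilde O(\tau\sqrt{1+N/m}/\xi)$.*

*Proof.* Given a threshold $\theta$ and an interval of $N'$ indices, amplify the event $Y_j\ge\theta$ using $\tilde O(\sqrt{N'})$ calls. This test answers yes if some $y_j\ge\theta$ in the interval, and no if all $y_j<\theta/2$.

Apply the test to all $N$ indices, halving $\theta$ from above the known range until the first yes. Then $\theta/2\le\max_jy_j<2\theta$. Accepting a uniform $j$ with probability $Y_j/(4\theta)$ succeeds with probability $Z/(4\theta N)\ge1/(8N)$. Hence $\tilde O(\sqrt N)$ calls give a number $Z_0\in[Z,2Z]$.

Next put $\theta_0=Z_0/m$. At most $2m$ indices have $y_j\ge\theta_0/2$. Recursively bisect the intervals that test yes at threshold $\theta_0$. Each depth tests at most $4m$ disjoint intervals, so by Cauchy–Schwarz the total number of calls is $\tilde O(\sqrt{Nm})$. The result is a set $H$ of size at most $\min\{N,2m\}$ that contains every $j$ with $y_j\ge\theta_0$.

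Run the procedure once on each $j\in H$ to get a value $Y_j'$, and define

$$u_j=2\theta_0+2Y_j'\,\mathbf 1[j\in H].$$

Then $Y_j\le u_j$ always, and $\sum_ju_j\le4Z(1+N/m)$. A state with probabilities proportional to $u_j$ can be prepared at cost $\tilde O(1)$ from stored partial sums. Run the procedure on this state and accept with probability $Y_j/u_j$. The acceptance probability is $Z/\sum_ju_j$, and the accepted pair has the stated law. Amplification gives (a), and estimation gives (b). ∎

### C. Sampling Features

**Lemma 3.** *Let $a_1,\dots,a_m\in\mathbb R^d$ have norm at most 1 and entries computable at cost $\tilde O(1)$. Let $S=\sum_sa_s$. At total expected cost $\tilde O(m\sqrt d)$, one can preprocess and then draw $m$ independent copies of a vector $X$ with at most one nonzero coordinate. For each fixed $x$ with $\|x\|\le1$,*

$$\mathbb E(x\cdot X)^2\le64(\|S\|^2+m),\qquad|\mathbb E\,x\cdot X-x\cdot S|\le\lambda .$$

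*The expectations are conditional on the preprocessing. The first bound always holds, and the second fails with probability at most $2e^{-2\lambda^2}$ over the preprocessing.*

*Proof.* Let $\rho_j^2=\sum_sa_s(j)^2$, so that $\sum_j\rho_j^2\le m$.

*Case $m\le d$.* Put $y_j=S(j)^2+\rho_j^2+1/d$. Lemma 1(a,b) estimates both $\rho_j$ and $S(j)$ within $\pm\rho_j/100$ at cost $\tilde O(\sqrt m)$. After rescaling, this gives $Y_j\in[y_j,2y_j]$. Apply Lemma 2, and compute an estimate $\hat Z$ of $Z$ with relative error $1/m$. For each sampled pair $(j,Y)$, output

$$X=\frac{\hat Z}{Y}\,\mathrm{rd}_{\sqrt Y}\big(S(j)\big)\,e_j .$$

Preprocessing and $\hat Z$ cost $\tilde O(m\sqrt d)$. Each sample costs $\tilde O(\sqrt d)$, including the rounding, because $\sqrt Y\ge\rho_j$.

We have $\mathbb EX=(\hat Z/Z)S$. Since $\|S\|\le m$, the bias is at most 1. The rounded value has square at most $4Y$, so

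$$\mathbb E(x\cdot X)^2\le4\hat Z^2/Z\le16Z\le32(\|S\|^2+m+1).$$

*Case $m>d$.* Compute $\tilde S(j)=\mathrm{rd}_1(S(j))$ independently for every $j$. The expected cost is

$$\tilde O\Big(\sqrt m\sum_j(1+\rho_j)\Big)=\tilde O(m\sqrt d).$$

Hoeffding's inequality gives $|x\cdot(\tilde S-S)|\le\lambda$ with the stated probability. Also $\|\tilde S\|^2\le2\|S\|^2+2m$. Draw $j$ classically with probability $\tilde S(j)^2/\|\tilde S\|^2$, and output $X=e_j\|\tilde S\|^2/\tilde S(j)$. If $\tilde S=0$, output 0. Then $\mathbb EX=\tilde S$ and $\mathbb E(x\cdot X)^2\le\|\tilde S\|^2$. ∎

### D. Selecting Training Samples

Consider the following game. In round $t$, a learner picks a row $i_t$, and then a random function $z_t:[n]\to\mathbb R$ is revealed. The law of $z_t$ may depend on all earlier rounds. Given those rounds, $z_t$ is independent of the learner's choices in round $t$. Each revealed value can be evaluated coherently at cost $\tilde O(1)$. Assume that

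$$\mathbb E[z_t(i)^2\mid\text{past}]\le V,\qquad\text{and write}\quad\ell_t(i)=\mathbb E[z_t(i)\mid\text{past}].$$

Set $Q=\lceil\ln n\rceil+4$ and $K=4Q^2$.

**Lemma 4.** *Let $T=K^L$ with $L\ge1$. There is a learner with expected total cost $\tilde O(T\sqrt n)$ such that, with probability at least $1-1/T$,*

$$\sum_t\ell_t(i_t)-\min_i\sum_t\ell_t(i)\le P\sqrt{VT},$$

*where $P\ge1$ is a known quantity polynomial in $\lambda$.*

We call the left side the *regret*. On each block of rounds, the learner will compete only with *most* rows under a fixed prior, which is cheap to sample. Reweighting ensures that no row is neglected in many blocks. In those few blocks, a learner on a shorter time scale limits the loss.

*Proof.* Rescale so that $V=1$. We run levels $0,\dots,L$ side by side. Level $l$ proposes a row $i_t^{(l)}$, and the learner plays $i_t^{(L)}$. Level 0 always proposes row 1.

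*Construction of level $l+1$.* Divide time into *blocks* of $m=K^l$ rounds, and group the blocks into *epochs* of $K$ blocks. Put $B=\sqrt m$ and $\kappa=\lceil K\ln T\rceil$. Put $r=C_1\kappa\lambda B$, where $C_1$ is a large constant.

Let $c_t(i)$ be $z_t(i)$ clipped to $[-B,B]$. If $m>n$, cut each block into segments of $n$ rounds. At the last round of each complete segment, apply $\mathrm{rd}_{\sqrt n}$ to the segment sum of $c_t(i)$ for every $i$, and store running totals of the results. In such a round, let $g_t(i)$ be $c_t(i)$ plus the rounding error. In all other rounds, let $g_t=c_t$.

For a completed block, define the following sums over its rounds:

$$G(i)=\sum_tg_t(i),\qquad G^-=\sum_tg_t(i_t^{(l)}),\qquad G^+=\sum_tg_t(i_t^{(l+1)}).$$

Let $\psi(i)$ be $(G^+-G(i))/r-1$, clipped to $[0,1]$.

At the start of a block, put $y_i=\exp(\sum\psi(i))$, summing over the earlier blocks of the epoch. Apply Lemma 2 to these weights, with parameter $m$. The sampled index has a distribution $\pi$ that is fixed during the block and satisfies

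$$\pi(i)\ge\frac{y_i}{2\sum_{i'}y_{i'}} . \tag{2}$$

In each round, draw fresh rows $j_1,\dots,j_\kappa$ independently from $\pi$. There are $\kappa+1$ candidates. Candidate 0 follows the proposals of level $l$, and candidate $e\ge1$ follows the fixed row $j_e$. Choose a candidate with probability proportional to $\exp(-\Gamma/(2B))$, where $\Gamma$ is its total $g$-loss over the earlier rounds of the block. Propose that candidate's current row. Write $p_t$ for the law of this proposal, given the past and $i_t^{(l)}$.

*Step 1: concentration.* We have $|g_t(i)|\le2B$. Clipping changes the conditional mean by at most $1/B$, and rounding is unbiased. The conditional second moment of $g_t(i)$ is at most 1, or $1+n$ in a rounding round. These bounds sum to at most $2B^2$ over a block. The corresponding fourth moments sum to at most $8B^4$.

Apply Freedman's inequality and a union bound. With probability at least $1-1/T$, the following hold in every block of every level, for an absolute constant $C$. Here $(f_t)$ is any constant row sequence, or $(i_t^{(l)})$, or $(i_t^{(l+1)})$:

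$$\Big|\sum_t\big(g_t(f_t)-\ell_t(f_t)\big)\Big|\le C\lambda B,\qquad\sum_t\big(g_t(f_t)^2+c_t(f_t)^2\big)\le C\lambda B^2, \tag{3}$$

$$\Big|G^+-\sum_tp_t\cdot g_t\Big|\le C\lambda B. \tag{4}$$

This step is valid for arbitrary priors $\pi$. Assume (3) and (4) from now on.

*Step 2: one block.* Fix the realized losses. For any fixed tuple $(j_1,\dots,j_\kappa)$, the candidate probabilities $q_t$ are those of Hedge with rate $1/(2B)$. Write $g_t(e)$ for the loss of candidate $e$. Apply $e^{-x}\le1-x+x^2$, valid for $|x|\le1$, to the sum of the Hedge weights. This gives

$$\sum_{t,e}q_t(e)g_t(e)\le\min\{G^-,G(j_1),\dots,G(j_\kappa)\}+2B\ln(\kappa+1)+\frac1{2B}\sum_{t,e}q_t(e)g_t(e)^2 .$$

By (3), the last two terms are $O(\kappa\lambda B)$.

Average this inequality over tuples drawn from $\pi^\kappa$. The left side becomes $\sum_tp_t\cdot g_t$. The inequality holds for every tuple, so the averaging is valid even though the losses were chosen adaptively.

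Let $\gamma$ be the least number with $\pi\{i:G(i)\le\gamma\}\ge1/K$. A tuple misses this set with probability at most $(1-1/K)^\kappa\le1/m$. Since $|G(i)|\le2Bm$, the average of the minimum is at most $\min\{G^-,\gamma\}+4B$. Use (4), and take $C_1$ large enough that also $r\ge2C\lambda B$. We obtain

$$G^+\le\min\{G^-,\gamma\}+r. \tag{5}$$

In particular, $\psi(i)>0$ implies $G(i)<\gamma$. Hence $\pi\{i:\psi(i)>0\}<1/K$.

*Step 3: one epoch.* By (2), the rows with $\psi(i)>0$ carry at most a $2/K$ fraction of the weight. So one block multiplies $\sum_iy_i$ by at most $1+2(e-1)/K\le1+4/K$. At the end of the epoch, the total weight is at most $ne^4$. Each row therefore has $\psi(i)=1$ in at most $Q$ blocks.

Let $R_l\ge0$ bound the regret of level $l$ on every aligned interval of $K^l$ rounds. We may take $R_0=2$. Fix a row $i$.

- In a block with $\psi(i)<1$, we have $G^+-G(i)<2r$. By (3), the regret against $i$ is at most $3r$.
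- In any block, (3) and (5) show that level $l+1$ loses at most $2r$ more than level $l$. Its regret is thus at most $2r+R_l$.

We may therefore take $R_{l+1}=3Kr+QR_l$. Since $Q=\sqrt K/2$,

$$\frac{R_{l+1}}{K^{(l+1)/2}}=3C_1\kappa\lambda\sqrt K+\frac12\,\frac{R_l}{K^{l/2}} .$$

Induction gives $R_L\le P\sqrt T$ with $P=6C_1\kappa\lambda\sqrt K$.

*Step 4: cost.* Put $h=\min\{n,m\}$. Within a block, a prefix sum of $g_t(i)$ equals a stored number plus at most $h$ values $c_t(i)$. By (3), these values have Euclidean norm $\tilde O(B)$. So for $\xi\le1$, Lemma 1(b) estimates the prefix sum within $\pm\xi B$ at cost $\tilde O(\sqrt h/\xi)$. There are four costs to count.

1. *Losses of the proposals.* We maintain the running sums for $G^\pm$ exactly. This takes $O(1)$ evaluations per round, plus $O(n)$ per complete segment.

2. *The prior.* Estimating each earlier $G(i)$ within $\pm r/(10K)$ gives $Y_i\in[y_i,2y_i]$ at cost $\tau=\tilde O(\sqrt h)$. We give this procedure the fixed budget implied by (3). Preprocessing in Lemma 2 costs $\tilde O(\sqrt{hnm})\le\tilde O(m\sqrt n)$ per block. Each sample costs $\tilde O(\sqrt{h+hn/m})\le\tilde O(\sqrt n)$.

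3. *Choosing a candidate exactly.* Draw a uniform number and locate it among the cumulative candidate probabilities. Estimates within $\pm\xi B$ determine those probabilities within $O(\xi)$. They leave the choice undecided with probability $O(\kappa\xi)$. Halve $\xi$ as needed, and evaluate exactly once $\xi<1/h$. The expected cost is $\tilde O(\sqrt h)$.

4. *Rounding, when $m>n$.* Fix a row, and let $\rho_1,\rho_2,\dots$ be the norms of its clipped losses on the complete segments. Cauchy–Schwarz and (3) give $\sum_s\rho_s=\tilde O(m/\sqrt n)$. By Lemma 1(c), the row costs $\tilde O(\sum_s(\sqrt n+\rho_s))=\tilde O(m/\sqrt n)$. All rows together cost $\tilde O(m\sqrt n)$.

Each level thus costs $\tilde O(\sqrt n)$ per round on average, and there are $O(\log T)$ levels. ∎

### E. The Training Framework

Define

$$J=\lfloor\log_2T\rfloor+1,\qquad V=(49J)^2,\qquad\Lambda=\max\big\{2P\sqrt{VT},\,2\sqrt{TJ\lambda}\big\}.$$

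Let $T$ be the least positive power of $K$ with $\Lambda/T\le\varepsilon/1600$. Then $T=\tilde O(\varepsilon^{-2})$ and $\Lambda\ge2\sqrt T$.

For $\mu=1,\frac12,\frac14,\dots$, as long as $\mu\ge\varepsilon$, perform the following run.

1. Play $T$ rounds with the learner of Lemma 4. Write
$$a_t=A_{i_t},\qquad S_t=\sum_{s\le t}a_s,\qquad D_t=\Lambda+\mu t,\qquad w_t=S_{t-1}/D_{t-1}.$$
These vectors are represented only by the list of chosen rows.

2. In round $t$, split $\{1,\dots,t-1\}$ into at most $J$ dyadic intervals, following the binary expansion of $t-1$. For each interval $I$, draw a fresh vector $X_I$ from Lemma 3 applied to $(a_s)_{s\in I}$. Each interval is preprocessed once, when it is completed. Reveal to the learner
$$z_t(i)=A_i\cdot\sum_IX_I/D_{t-1}.$$

3. Let $\bar w=\frac1T\sum_{t\le T}w_t$. Compute $\nu$ with $\|\bar w\|\le\nu\le\|\bar w\|+\varepsilon/20$. If $\nu\ge1/4$, return the coefficients of $\bar w/\nu$.

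If no run returns, output the zero vector.

## V. Analysis and Results

### A. Dataset Specification

The upper bound holds for every dataset. The lower bound uses two synthetic families. Suppose $n\ge2k$ and $d\ge4k$. Each family hides $k$ strings $x^1,\dots,x^k\in\{0,1\}^N$, each containing at most one 1. Let $o_b\in\{0,1\}$ indicate whether $x^b$ contains a 1. Unused rows repeat a fixed public row of the family. Write $w^*=v/\sigma$ for the optimal classifier.

*Family 1: rare samples.* Put $s=\lfloor(n-k)/k\rfloor$ and $N=sk\ge n/4$. View $x^b$ as an $s\times k$ array. The rows are

$$\tfrac12e_{k+j}\quad(j\le k),\qquad\tfrac12\Big(e_b-\sum_jx^b_{r,j}\,e_{k+j}\Big)\quad(b\le k,\ r\le s).$$

The constraints $A_i\cdot w\ge1/2$ force $w(k+j)\ge1$ and $w(b)\ge1+o_b$. Equality in all these bounds is feasible, so it gives the solution of minimum norm. That solution has squared norm $\Pi\in[2k,5k]$. Therefore $\sigma=1/(2\sqrt\Pi)$ and $w^*(b)=(1+o_b)/\sqrt\Pi$. The value $\sqrt k\,w^*(b)$ is at most $0.71$ if $o_b=0$, and at least $0.89$ if $o_b=1$.

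*Family 2: rare features.* Put $N=d-2k\ge d/2$. The rows are

$$A_b=\tfrac12\Big(e_b+\sum_jx^b_j\,e_{2k+j}\Big)\quad(b\le k),\qquad A_b=\tfrac12e_b\quad(k<b\le2k).$$

If row $b$ has a hidden feature, let $s_b$ count the rows that have this feature. Otherwise let $s_b=0$. Put

$$\Pi=\sum_{b\le2k}\frac1{1+s_b}\in[k,2k],\qquad p_b=\frac1{(1+s_b)\Pi}.$$

The convex combination $\sum_bp_bA_b$ has inner product $1/(4\Pi)$ with every row, so it is the nearest point $v$. Therefore $\sigma=1/(2\sqrt\Pi)$ and $w^*(b)=1/((1+s_b)\sqrt\Pi)$. The value $\sqrt k\,w^*(b)$ is at least $0.70$ if $o_b=0$, and at most $0.5$ if $o_b=1$.

In both families, $\sigma\ge1/(5\sqrt k)$, and the first $k$ columns do not depend on the hidden strings.

### B. Data Preprocessing

Our algorithm needs no dimension reduction. An intercept can be included as a constant feature.

Security data are often not linearly separable. The standard reduction for the squared-slack soft-margin SVM [25] replaces $A_i$ by $(A_i,\eta e_i)/\sqrt{1+\eta^2}$, where $\eta>0$ controls the slack penalty. This raises the dimension to $d+n$, and each new entry costs at most one query. The upper bound below therefore also applies to the margin of this augmented problem.

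### C. Analytical Setting

The lower bound rests on the difficulty of recovering most of the bits $o_b$.

**Lemma 5.** *Let $k$ exceed a sufficiently large constant. Any algorithm that, with probability at least $2/3$, determines $(o_1,\dots,o_k)$ with at most $k/100$ errors needs $\Omega(k\sqrt N)$ quantum queries or $\Omega(kN)$ classical queries to the strings.*

*Proof.* For quantum algorithms we use Lee and Roland [26, Theorem 1.1]. It applies to any function $f$ on a promised domain and any $2/3\le\delta\le1$. Computing $k$ copies of $f$ with success probability $\delta^{k/2}$ requires at least $k\ln(3\delta/2)\,Q_{1/4}(f)/8000$ queries, where $Q_{1/4}$ is the quantum query complexity with error $1/4$.

For one bit $o_b$, we have $Q_{1/4}=\Omega(\sqrt N)$ [27]. After running the given algorithm, flip a uniformly chosen set of at most $k/100$ answers. With $H_2$ the binary entropy, all answers are then correct with probability at least

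$$\tfrac23\,2^{-H_2(0.01)k}\ge0.9^k .$$

Take $\delta=0.81$.

For classical algorithms, let each string independently be zero with probability $1/2$, and otherwise have a uniformly placed 1. It suffices to consider a deterministic algorithm with at most $kN/100$ queries. At most $k/50$ strings receive $N/2$ or more queries. A query to a string that has so far received fewer finds a new 1 with conditional probability at most $1/N$. By Markov's inequality, with probability at least $0.9$ there are at most $k/10$ such discoveries.

In that event, at least $k/2$ strings have received fewer than $N/2$ queries and have shown no 1. Given the transcript, their bits $o_b$ are independent, and each equals 1 with probability in $[1/3,1/2]$. Each is therefore guessed wrongly with probability at least $1/3$. For large $k$, the overall success probability is below $2/3$. ∎

### D. Results

**Theorem 1.** *For all $n$, $d$ and $\varepsilon$, the algorithm of Section IV-E returns an $\varepsilon$-solution with probability at least $2/3$, at cost*

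$$\tilde O\big((\sqrt n+\sqrt d)/\varepsilon^2\big).$$

*It uses $\tilde O(1)$ working qubits and $\tilde O(\varepsilon^{-2})$ words of QRAM, apart from the data oracle. The output has $\tilde O(\varepsilon^{-2})$ nonzero coefficients.*

*Proof.* Consider a run with $\mu\ge\sigma$, which holds for the first run. Put $u=v/\mu$, so that $\|u\|\le1$.

*Regret.* Let $t^*\le T$ be the largest index with $\|w_1\|,\dots,\|w_{t^*}\|\le3$. For the analysis only, set $z_t=0$ for $t>t^*$. Whether $t\le t^*$ is determined before round $t$.

For $t\le t^*$, each dyadic sum used in round $t$ is the difference of two earlier prefix sums. Its norm is therefore at most $6D_{t-1}$. Also $|I|\le T\le D_{t-1}^2$. Lemma 3 gives

$$\mathbb E[z_t(i)^2\mid\text{past}]\le64\cdot37J^2\le V.$$

Except with probability $1/T$, it also gives $|\ell_t(i)-A_i\cdot w_t|\le J\lambda/\Lambda$ for all $i$ and all $t\le t^*$. Lemma 4 and the choice of $\Lambda$ then imply, for every $i$,

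$$\sum_{t\le t^*}(a_t-A_i)\cdot w_t\le P\sqrt{VT}+\frac{2TJ\lambda}\Lambda\le\Lambda. \tag{6}$$

*Margin.* The definitions give $w_{t+1}=w_t+(a_t-\mu w_t)/D_t$ and $\|a_t-\mu w_t\|\le2$. By (1), $a_t\cdot u\ge\sigma^2/\mu=\mu\|u\|^2$. Expanding the square yields

$$D_t\|w_{t+1}-u\|^2\le D_{t-1}\|w_t-u\|^2+2a_t\cdot w_t-\mu\|w_t\|^2-\frac{\sigma^2}\mu+\frac4\Lambda .$$

Sum over $t\le t^*$, and use $w_1=0$, $4T/\Lambda\le\Lambda$ and (6). For every $i$,

$$D_{t^*}\|w_{t^*+1}-u\|^2\le4\Lambda+\sum_{t\le t^*}\Big(2A_i\cdot w_t-\mu\|w_t\|^2-\frac{\sigma^2}\mu\Big). \tag{7}$$

Average (7) over $i$ with weights $p_i^*$. Each summand becomes $-\mu\|w_t-u\|^2$, so

$$D_{t^*}\|w_{t^*+1}-u\|^2+\mu\sum_{t\le t^*}\|w_t-u\|^2\le4\Lambda. \tag{8}$$

Thus $\|w_{t^*+1}\|\le3$. This forces $t^*=T$, so the modified run is the actual run. Convexity, applied to (8) and (7), now gives

$$\|\bar w-u\|\le\sqrt{\frac{4\Lambda}{\mu T}}\le\frac1{20},\qquad A_i\cdot\bar w\ge\frac\mu2\|\bar w\|^2+\frac{\sigma^2}{2\mu}-\frac{2\Lambda}T\ge\sigma\|\bar w\|-\frac\varepsilon{800}.$$

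If $\nu\ge1/4$, then $\bar w/\nu$ has norm at most 1 and margin at least $\sigma-\varepsilon/5-\varepsilon/200$. Otherwise $\sigma/\mu=\|u\|\le1/4+1/20<1/2$, so the next value of $\mu$ is again at least $\sigma$. If $\mu$ falls below $\varepsilon$, then $\sigma<\varepsilon$, and the zero vector is an $\varepsilon$-solution.

*Cost.* The learner costs $\tilde O(T\sqrt n)$. A dyadic interval of length $m$ is used in at most $m$ rounds, and all these intervals have total length at most $TJ$. By Lemma 3, feature sampling costs $\tilde O(T\sqrt d)$.

To compute $\nu$, write $\bar w=\sum_s\beta_sa_s$, where

$$\beta_s=\frac1T\sum_{t=s+1}^T\frac1{D_{t-1}}\in[0,1/\Lambda].$$

Prepare the uniform superposition over pairs $(s,j)$. Rotate a flag qubit to amplitude $\Lambda\beta_sa_s(j)$, uncompute the entry, and undo the superposition over $s$. The component with the flag set and the $s$ register reset has norm $\Lambda\|\bar w\|/(T\sqrt d)$. Amplitude estimation therefore gives $\nu$ at cost $\tilde O(T\sqrt d/(\Lambda\varepsilon))\le\tilde O(T\sqrt d)$.

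There are at most $1+\log_2(1/\varepsilon)$ runs, and each fails with probability at most $2/T$. Together with the conventions of Section II, the total failure probability is below $1/3$.

*Memory.* We store the history and the tables of Lemma 2, which take $\tilde O(T)$ words. Arrays of length $n$ or $d$ are stored only when that length is less than $T$. The quantum subroutines are nested to constant depth, and each uses $\tilde O(1)$ qubits. ∎

**Theorem 2.** *Let $k^*=\min\{n,d,\varepsilon^{-2}\}$ exceed a sufficiently large constant. Finding an $\varepsilon$-solution with probability at least $2/3$ requires $\Omega(k^*(\sqrt n+\sqrt d))$ quantum queries, or $\Omega(k^*(n+d))$ classical queries. This holds for any number of qubits and any amount of working memory.*

*Proof.* Take $k=\lfloor10^{-11}k^*\rfloor$ and either family of Section V-A. If $w$ comes from an $\varepsilon$-solution, then

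$$w\cdot w^*=\frac1\sigma\sum_ip_i^*A_i\cdot w\ge1-\frac\varepsilon\sigma .$$

Hence $\|w-w^*\|^2\le2\varepsilon/\sigma\le10\varepsilon\sqrt k$.

The first $k$ coordinates of $w$ can be computed from the coefficients without any query. Decode $o_b$ by comparing $\sqrt k\,w(b)$ with $0.8$ in Family 1, or with $0.6$ in Family 2. Each wrong bit contributes at least $0.09^2/k$ to $\|w-w^*\|^2$. The number of wrong bits is therefore at most $1235\,\varepsilon k^{3/2}\le k/100$.

A query to $A$ can be simulated with at most two queries to the strings. Apply Lemma 5 with $N\ge n/4$ for Family 1 and with $N\ge d/2$ for Family 2, and take the larger bound. ∎

Table 2 combines these theorems with the classical algorithm of [2].

Table 2: Optimal Training Cost for $n,d\ge\varepsilon^{-2}$ and $\varepsilon$ Below a Fixed Constant

| Classical | Quantum | Speedup |
| --- | --- | --- |
| $\tilde\Theta((n+d)/\varepsilon^2)$ | $\tilde\Theta(\sqrt{n+d}/\varepsilon^2)$ | $\tilde\Theta(\sqrt{n+d})$ |

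The trained detector can be deployed without quantum hardware.

**Corollary 3.** *Within the cost of Theorem 1, one can also output a classical table of size $\tilde O(\varepsilon^{-2})$ with the following property. For each fixed new sample $x$ with $\|x\|\le1$, the score $x\cdot w$ can be estimated within $\pm\varepsilon$, with high probability, by reading $\tilde O(\varepsilon^{-2})$ features of $x$.*

*Proof.* The case $w=0$ is trivial. Otherwise apply Lemma 3 to the $T$ vectors $\Lambda\beta_sa_s$, and store $T$ samples of $X/(\Lambda\nu)$. Each gives an estimate of $x\cdot w$ with bias at most $4\lambda/\Lambda\le\varepsilon/1600$ and second moment at most 320. Take the median of the means of $\lceil\lambda\rceil$ groups. Since $\sqrt{\lambda/T}\le\varepsilon/3200$, Chebyshev's and Hoeffding's inequalities give error at most $\varepsilon$, except with probability $e^{-\Omega(\lambda)}$. ∎

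### E. Discussion

For linear SVM training, these results answer the qubit question of [1]. Polylogarithmically many working qubits give the full speedup, with the same margin guarantee as the classical algorithm. When $n,d\ge\varepsilon^{-2}$, additional qubits can save only logarithmic factors in the worst case.

The working QRAM affects only the gate count. A read from $\tilde O(\varepsilon^{-2})$ words can be replaced by $\tilde O(\varepsilon^{-2})$ ordinary gates. Without this memory, the algorithm makes the same number of queries and uses $\tilde O((\sqrt n+\sqrt d)/\varepsilon^4)$ gates. This still improves on [4, 5].

The results have several limitations. They assume fault-tolerant hardware and coherent access to the entries, and the cost of building that access is not counted. The constants and logarithmic factors are large, so we do not predict a practical gain at the size of ClaMP or ReVeal. The lower bound concerns worst-case data and entry queries, and it does not match the upper bound when $\min\{n,d\}\ll\varepsilon^{-2}$. Finally, the theorems concern explicit features. They do not cover the quantum neural networks tested in [1] or classifiers based on quantum kernels.

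## VI. Conclusion

This paper determined how much a quantum computer can accelerate maximum-margin training, a basic step in building SSC attack detectors. The cost $\tilde O((\sqrt n+\sqrt d)/\varepsilon^2)$ improves the previous $\tilde O(\sqrt n/\varepsilon^4+\sqrt d/\varepsilon^7)$, and it is optimal up to logarithms when $n,d\ge\varepsilon^{-2}$. In that regime, the quantum advantage is quadratic in the numbers of samples and features, and the dependence on the margin error is the same as the classical one. The exact complexity for data with few samples or few features remains open.
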